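\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short proof of Federer's characterization of\\
sets of finite perimeter in metric spaces
\footnote{{\it Keywords\,}: Federer's characterization, perimeter,
measure-theoretic boundary, doubling measure, Poincar\'e inequality.}}
\author{Claude}
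\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e
inequality, a set has finite perimeter whenever the codimension one Hausdorff
measure of its measure-theoretic boundary is finite. Lahti (2018) proved this
by means of fine potential theory, and Eriksson-Bique (2022) deduced it from a
Hausdorff content bound for limsup sets. We give a direct proof that needs
neither. It consists of integrating the Poincar\'e inequality over the centers
of the balls and intersecting a decreasing sequence of compact sets.
\end{abstract}

\section{Introduction}

Much of the classical theory of Sobolev functions and of functions of bounded
variation carries over to complete metric spaces $(X,d,\mu)$ in which the
measure is doubling and a $(1,1)$-Poincar\'e inequality holds, see e.g.
\cite{A1,AMP,BB,HK,M}. We work in this setting; the definitions are recalled
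in Section \ref{sec:preliminaries}.

The perimeter $P(E,\Om)$ is defined by approximating $\chi_E$ with Sobolev
functions, but its finiteness can be read off from the size of the
measure-theoretic boundary $\partial^*E$. Federer \cite[Section 4.5.11]{Fed}
showed that the sets of finite perimeter in $\R^n$ are exactly the measurable
sets with $\mathcal H^{n-1}(\partial^*E)<\infty$. In metric spaces the role of
$\mathcal H^{n-1}$ is played by the codimension one Hausdorff measure
$\mathcal H$. There the necessity of Federer's condition is due to Ambrosio
\cite{A1}, and its sufficiency to Lahti \cite[Theorem 1.1]{L}. The purpose of
this note is to give a short and elementary proof of Lahti's theorem.

\begin{theorem}\label{thm:main}
There is a constant $C=C(C_d,C_P,\lambda)$ such that
\[
P(E,\Om)\le C\,\mathcal H(\partial^*E\cap\Om)
\]
for all open $\Om\subset X$ and all $\mu$-measurable $E\subset X$. In
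particular, $\mathcal H(\partial^*E\cap\Om)<\infty$ implies $P(E,\Om)<\infty$.
\end{theorem}

We know of two earlier proofs in this generality. The one in \cite{L} reduces
the theorem to a characterization of finite perimeter by the $1$-fine boundary
\cite{L-Fed}, with the help of a weak Cartan property for $p=1$ \cite{L-WC}.
A much shorter proof, and the closest to ours, was found by Eriksson-Bique
\cite{EB}. He considers the balls in which both $E$ and its complement occupy
a fixed proportion of the measure; let us call them \emph{balanced}. Inside a
balanced ball, the union of the small balanced balls has large Hausdorff
content. His general theorem \cite[Theorem 1.1]{EB} transfers this bound to a
limsup set, which is contained in $\partial^*E$. As explained in the
introduction of \cite{EB}, the transfer is the delicate step, because a simple
covering argument loses a constant factor that has to be kept under control
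from one generation of balls to the next.

We also use balanced balls, and as in \cite{KoLa,L,EB} we find a point of
$\partial^*E$ as a limit of such balls. The simplification comes from working
with the set $A_r$ of centers of the balanced balls of \emph{one} radius $r$,
and from measuring a set $K\subset A_r$ by the number $\mu(K)/r$ instead of by
a content or a capacity. Take a covering of $\partial^*E$ by balls $B_i$ of
radii $t_i$ with $\sum_i\mu(B_i)/t_i<\infty$, and let $T(r)$ be a suitable
multiple of $\sum_{t_i\le r}\mu(B_i)/t_i$. The Poincar\'e inequality,
integrated over $K$, gives
\[
\frac{\mu(K)}{r}\le T(r)+C\liminf_{s\to0}\frac{\mu(L_s)}{s},
\]
where $L_s$ is the part of $A_s$ that lies near $K$ and away from the balls
$B_i$ with $s<t_i\le r$. Now $T(s)\to 0$ as $s\to0$. So if $\mu(K)/r>T(r)$,
then also $\mu(L_s)/s>T(s)$ for small $s$, \emph{however large $C$ is}.
Repeating this step leads to a point of $\partial^*E$ that is not covered.
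Hence $\mu(K)/r\le T(r)$, and this bounds the perimeter.

Thus there is no loss of constants to control, and no subfamily of balls has
to be selected. Besides basic measure theory and topology, the proof uses only
Lebesgue's differentiation theorem and the fact that the pointwise Lipschitz
constant is an upper gradient.

\section{Preliminaries}\label{sec:preliminaries}

Here we fix the notation and record two standard facts.

We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and
$aB:=B(x,ar)$ if $B=B(x,r)$. For $K\subset X$ we let
$B(K,r):=\bigcup_{x\in K}B(x,r)$. The mean value of a function $u$ over a ball
$B$ is denoted by $u_B$ or $\fint_Bu\,d\mu$.

Our standing assumptions are as follows. The metric space $(X,d)$ is complete,
$\mu$ is a Borel regular outer measure on $X$, and there are constants
$C_d,C_P,\lambda\ge1$ such that every ball $B=B(x,r)$ satisfies the doubling
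condition $0<\mu(2B)\le C_d\mu(B)<\infty$ and the $(1,1)$-Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\fint_B|u-u_B|\,d\mu\le C_Pr\fint_{\lambda B}g\,d\mu .
\end{equation}
Here $u\in L^1_{\loc}(X)$ is arbitrary and $g$ is any upper gradient of $u$,
that is, a Borel function $g\ge0$ with $|u(y)-u(z)|\le\int_\gamma g\,ds$
whenever $\gamma$ is a nonconstant rectifiable curve from $y$ to $z$.
Completeness and doubling make closed bounded subsets of $X$ compact. We put
$C_\lambda:=C_d^{\lceil\log_2(7\lambda)\rceil}$, so that
$\mu(7\lambda B)\le C_\lambda\mu(B)$ for all balls $B$.

We will only apply \eqref{eq:poincare} to Lipschitz functions. If $u$ is
locally Lipschitz, then
\[
\Lip u(x):=\limsup_{r\to0}\sup_{y\in B(x,r)}\frac{|u(y)-u(x)|}{r}
\]
is an upper gradient of $u$, see \cite[Proposition 1.14]{BB}. Directly from
the definition, both $\Lip(u+v)$ and $\Lip\max\{u,v\}$ are at most
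$\Lip u+\Lip v$, and $\Lip(uv)\le|u|\Lip v+|v|\Lip u$.

For $A\subset X$ and $r>0$, let $\mathcal H_r(A)$ be the infimum of
$\sum_i\mu(B(x_i,t_i))/t_i$ over all finite or countable coverings of $A$ by
balls $B(x_i,t_i)$ with $t_i\le r$. The codimension one Hausdorff measure is
$\mathcal H(A):=\sup_{r>0}\mathcal H_r(A)$.

From now on, $E\subset X$ is a fixed $\mu$-measurable set. A point $x$ belongs
to the measure-theoretic boundary $\partial^*E$ if
\[
\limsup_{r\to0}\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))}>0
\quad\textrm{and}\quad
\limsup_{r\to0}\frac{\mu(B(x,r)\setminus E)}{\mu(B(x,r))}>0.
\]
The perimeter $P(E,\Om)$ in an open set $\Om$ is the infimum of
$\liminf_{i\to\infty}\int_\Om g_i\,d\mu$ over all sequences $u_i\to\chi_E$ in
$L^1_{\loc}(\Om)$ and upper gradients $g_i$ of $u_i$ in $\Om$. Our
approximations will be locally Lipschitz, with $g_i=\Lip u_i$, so they are
also admissible in the versions of this definition used in \cite{M} and
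\cite{L}.

The first standard fact is that for a Borel set $K\subset X$, a number $t>0$,
and a $\mu$-measurable function $f\ge0$,
\begin{equation}\label{eq:fubini}
\int_K\fint_{B(x,t)}f\,d\mu\,d\mu(x)
=\int_{B(K,t)}f(y)\int_{K\cap B(y,t)}\frac{d\mu(x)}{\mu(B(x,t))}\,d\mu(y)
\le C_d\int_{B(K,t)}f\,d\mu.
\end{equation}
This follows from Fubini's theorem, since $\mu(B(y,t))\le C_d\mu(B(x,t))$ when
$d(x,y)<t$.

The second is a form of the inner regularity of the perimeter, cf.\
\cite[Theorem 3.4]{M}. We include the usual partition of unity argument for
completeness. The notation $\Om'\Subset\Om$ indicates that $\Om'$ is open and
has compact closure contained in $\Om$.

\begin{lemma}\label{lem:inner}
Let $\Om\subset X$ be open, and let $v_r$, $r>0$, be Lipschitz functions with
$v_r\to\chi_E$ in $L^1_{\loc}(X)$ as $r\to0$. If
$\liminf_{r\to0}\int_{\Om'}\Lip v_r\,d\mu\le M<\infty$ for every
$\Om'\Subset\Om$, then $P(E,\Om)\le M$.
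\end{lemma}
\begin{proof}
Take a locally finite partition of unity $\{\psi_j\}_{j=1}^\infty$ on $\Om$
consisting of nonnegative Lipschitz functions with compact support in $\Om$.
Let $a_j:=\liminf_{r\to0}\int_\Om\psi_j\Lip v_r\,d\mu$. Every partial sum of
$\sum_ja_j$ is at most $M$. Given $\eps>0$, choose $s_j>0$ such that
\[
\int_\Om\psi_j\Lip v_{s_j}\,d\mu\le a_j+2^{-j}\eps
\quad\textrm{and}\quad
\int_\Om(\psi_j+\Lip\psi_j)|v_{s_j}-\chi_E|\,d\mu\le2^{-j}\eps.
\]
The function $u:=\sum_j\psi_jv_{s_j}$ is locally Lipschitz in $\Om$, and
$u-c=\sum_j\psi_j(v_{s_j}-c)$ for every constant $c$. Using the product rule
at each $x\in\Om$ with $c=\chi_E(x)$, we get
$\Lip u\le\sum_j(\psi_j\Lip v_{s_j}+|v_{s_j}-\chi_E|\Lip\psi_j)$. Hence
$\int_\Om|u-\chi_E|\,d\mu\le\eps$ and $\int_\Om\Lip u\,d\mu\le M+2\eps$.
Let $\eps\to0$.
\end{proof}

\section{The boundary at scale $r$}\label{sec:scale}

\begin{definition}
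Let $\beta:=1/(2C_d^2)$. For $r>0$, the \emph{boundary of $E$ at scale $r$} is
\[
A_r:=\big\{x\in X:\,\min\{\mu(B(x,r)\cap E),\,\mu(B(x,r)\setminus E)\}
\ge\beta\mu(B(x,r))\big\}.
\]
\end{definition}

This is a Borel set, because the three measures in the definition are lower
semicontinuous functions of $x$. The next two lemmas compare $\mu(A_r)/r$, from
below and from above, with the cost of approximating $\chi_E$ by Lipschitz
functions. Estimates of this type are familiar; see \cite{KoLa,MMS} for
related comparisons between the perimeter and quantities defined at a single
scale.

\begin{lemma}\label{lem:approximation}
There are Lipschitz functions $v_r\colon X\to[0,1]$, $r>0$, such that
$\Lip v_r\le 4r^{-1}\chi_{A_r}$, and $v_r\to\chi_E$ in $L^1_{\loc}(X)$ as
$r\to0$.
\end{lemma}
\begin{proof}
Let $E_r$ be the set of points $y$ with
$\mu(B(y,r/2)\cap E)\ge\frac12\mu(B(y,r/2))$, and define the $4/r$-Lipschitz
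function
\[
v_r:=\max\{0,\,1-4\dist(\cdot,E_r)/r\},
\]
with $v_r:=0$ if $E_r$ is empty. If $y\in B(x,r/2)$, then
$B(y,r/2)\subset B(x,r)\subset B(y,2r)$, and so
$\beta\mu(B(x,r))\le\frac12\mu(B(y,r/2))$. This has two consequences.
\begin{itemize}
\item[(a)] If $\mu(B(x,r)\cap E)<\beta\mu(B(x,r))$, then
$B(x,r/2)\cap E_r=\emptyset$, so $v_r=0$ in $B(x,r/4)$.
\item[(b)] If $\mu(B(x,r)\setminus E)<\beta\mu(B(x,r))$, then
$B(x,r/2)\subset E_r$, so $v_r=1$ in $B(x,r/2)$.
\end{itemize}
Each $x\notin A_r$ falls under (a) or (b), and thus $\Lip v_r(x)=0$. By
Lebesgue's differentiation theorem (see \cite[Chapter 1]{Hei}), almost every
$x\notin E$ falls under (a) for all small $r$, and almost every $x\in E$ under
(b). Hence $v_r\to\chi_E$ almost everywhere, and by dominated convergence also
in $L^1_{\loc}(X)$.
\end{proof}

\begin{lemma}\label{lem:integrated}
Let $K\subset A_r$ be a Borel set and let $u$ be a Lipschitz function on $X$.
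Then, with $C_1:=C_dC_P/\beta$,
\[
\frac{\mu(K)}{r}\le C_1\int_{B(K,\lambda r)}
\left(\frac{|u-\chi_E|}{r}+\Lip u\right)d\mu.
\]
\end{lemma}
\begin{proof}
Let $x\in K$ and $c:=u_{B(x,r)}$. By the definition of $A_r$ and
\eqref{eq:poincare},
\[
\beta\le\beta(|1-c|+|c|)\le\fint_{B(x,r)}|\chi_E-c|\,d\mu
\le\fint_{B(x,r)}|u-\chi_E|\,d\mu+C_Pr\fint_{B(x,\lambda r)}\Lip u\,d\mu.
\]
Integrate over $x\in K$, and apply \eqref{eq:fubini} with $t=r$ and with
$t=\lambda r$.
\end{proof}

\section{Proof of the characterization}\label{sec:proofs}

It remains to bound the size of $A_r$ by that of $\partial^*E$.

\begin{proposition}\label{prop:main}
Let $r>0$ and let $K\subset A_r$ be a bounded Borel set. Then, with
$C_2:=2C_1C_\lambda$,
\[
\frac{\mu(K)}{r}\le C_2\,\mathcal H_r(\partial^*E\cap B(K,3\lambda r)).
\]
\end{proposition}
\begin{proof}
We may assume that the right-hand side is finite. Take any finite or countable
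covering of $\partial^*E\cap B(K,3\lambda r)$ by balls $B_i=B(x_i,t_i)$, each
meeting this set, with $t_i\le r$ and $\sum_i\mu(B_i)/t_i<\infty$. Let
\[
T(s):=C_2\sum_{i:\,t_i\le s}\frac{\mu(B_i)}{t_i}.
\]
Since the series converges, $T(s)\to0$ as $s\to0$. Moreover, for each $s>0$
only finitely many $t_i$ exceed $s$: the centers $x_i$ lie in a bounded set,
so by doubling the corresponding terms of the series are bounded away from
zero. The cutoff function
$\eta_i:=\max\{0,\,1-\dist(\cdot,3\lambda B_i)/t_i\}$ is $1/t_i$-Lipschitz,
equals $1$ in $3\lambda B_i$, and has support in $5\lambda B_i$. Thus
\begin{equation}\label{eq:cutoff}
C_1\int_X\left(\frac{\eta_i}{t_i}+\Lip\eta_i\right)d\mu
\le 2C_1\frac{\mu(5\lambda B_i)}{t_i}\le C_2\frac{\mu(B_i)}{t_i}.
\end{equation}
We have to show that $\mu(K)/r\le T(r)$. Assume the contrary.

\paragraph{Step 1.}
Starting from $r_0:=r$ and $K_0:=K$, we construct radii $0<r_{k+1}\le r_k/2$
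and bounded Borel sets $K_k\subset A_{r_k}$ such that for all $k\ge0$,
\begin{equation}\label{eq:invariant}
\frac{\mu(K_k)}{r_k}>T(r_k)
\end{equation}
and
\begin{equation}\label{eq:nesting}
K_{k+1}\subset B(K_k,\lambda r_k)\setminus
\bigcup_{i:\,r_{k+1}<t_i\le r_k}3\lambda B_i.
\end{equation}

Suppose that $r_k$ and $K_k$ satisfy \eqref{eq:invariant}, and write
$V:=B(K_k,\lambda r_k)$. For $0<s\le r_k/2$, let $I_s$ be the finite set
$\{i:\,s<t_i\le r_k\}$. With $v_s$ from Lemma \ref{lem:approximation}, put
\[
L_s:=(A_s\cap V)\setminus\bigcup_{i\in I_s}3\lambda B_i
\quad\textrm{and}\quad
u_s:=\max\big(\{v_s\}\cup\{\eta_i:\,i\in I_s\}\big).
\]
The Lipschitz function $u_s$ equals $1$ in the open set
$\bigcup_{i\in I_s}3\lambda B_i$, so $\Lip u_s$ vanishes there. Therefore, in
$V$ we have
\[
\Lip u_s\le\frac4s\chi_{L_s}+\sum_{i\in I_s}\Lip\eta_i
\quad\textrm{and}\quad
\frac{|u_s-\chi_E|}{r_k}\le\frac{|v_s-\chi_E|}{r_k}
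+\sum_{i\in I_s}\frac{\eta_i}{t_i},
\]
where the second inequality uses $t_i\le r_k$. Lemma \ref{lem:integrated} and
\eqref{eq:cutoff} now give
\[
\frac{\mu(K_k)}{r_k}-T(r_k)\le 4C_1\frac{\mu(L_s)}{s}
+\frac{C_1}{r_k}\int_V|v_s-\chi_E|\,d\mu.
\]
The left-hand side is positive and independent of $s$. The last term tends to
zero as $s\to0$, since $V$ is bounded. Hence
\[
\liminf_{s\to0}\frac{\mu(L_s)}{s}>0=\lim_{s\to0}T(s).
\]
Choose $0<s\le r_k/2$ with $\mu(L_s)/s>T(s)$, and let $r_{k+1}:=s$ and
$K_{k+1}:=L_s$.

\paragraph{Step 2.}
The compact sets $\{x\in X:\,\dist(x,K_k)\le2\lambda r_k\}$ are nonempty by
\eqref{eq:invariant}. They decrease with $k$ by \eqref{eq:nesting}, because
$2\lambda r_{k+1}+\lambda r_k\le2\lambda r_k$. Let $x$ be a point in all of
them. For each $k$ there is $y_k\in K_k\subset A_{r_k}$ with
$d(x,y_k)<3\lambda r_k$. Then
$B(y_k,r_k)\subset B(x,4\lambda r_k)\subset B(y_k,7\lambda r_k)$, and so
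\begin{equation}\label{eq:density}
\frac{\min\{\mu(B(x,4\lambda r_k)\cap E),\,\mu(B(x,4\lambda r_k)\setminus E)\}}
{\mu(B(x,4\lambda r_k))}\ge\frac{\beta}{C_\lambda}.
\end{equation}
Thus $x\in\partial^*E\cap B(K,3\lambda r)$, and consequently $x\in B_i$ for
some $i$. As $0<t_i\le r_0$, there is $k\ge0$ with $r_{k+1}<t_i\le r_k$. But
then
\[
\dist(x_i,K_{k+1})<t_i+2\lambda r_{k+1}<3\lambda t_i,
\]
so $K_{k+1}$ meets $3\lambda B_i$. This contradicts \eqref{eq:nesting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\mathcal H(\partial^*E\cap\Om)<\infty$. Let
$\Om'\Subset\Om$, and let $r$ be so small that $B(\Om',3\lambda r)\subset\Om$.
By Lemma \ref{lem:approximation}, and Proposition \ref{prop:main} with
$K=A_r\cap\Om'$,
\[
\int_{\Om'}\Lip v_r\,d\mu\le\frac{4\mu(A_r\cap\Om')}{r}
\le4C_2\,\mathcal H(\partial^*E\cap\Om).
\]
Lemma \ref{lem:inner} gives $P(E,\Om)\le4C_2\,\mathcal H(\partial^*E\cap\Om)$.
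\end{proof}

\section{Some consequences and discussion}\label{sec:consequences}

Together with Ambrosio's theorem, Theorem \ref{thm:main} recovers the full
characterization.

\begin{corollary}
There is $C=C(C_d,C_P,\lambda)\ge1$ such that for all open $\Om\subset X$ and
all $\mu$-measurable $E\subset X$,
\[
C^{-1}\mathcal H(\partial^*E\cap\Om)\le P(E,\Om)
\le C\,\mathcal H(\partial^*E\cap\Om).
\]
\end{corollary}
\begin{proof}
The second inequality is Theorem \ref{thm:main}. The first is trivial if
$P(E,\Om)=\infty$. Otherwise
$P(E,\Om)=\int_{\partial^*E\cap\Om}\theta_E\,d\mathcal H$ for a function
$\theta_E\ge\alpha(C_d,C_P,\lambda)>0$, by \cite[Theorem 5.3]{A1} and
\cite[Theorem 4.6]{AMP}.
\end{proof}

\begin{remark}
The only point of $\partial^*E$ that enters the proof of Proposition
\ref{prop:main} satisfies \eqref{eq:density}. So in that proposition and in
Theorem \ref{thm:main}, one can replace $\partial^*E$ by the smaller set where
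the upper densities of $E$ and $X\setminus E$ are both at least
$\beta/C_\lambda$. This threshold depends only on $C_d$ and $\lambda$. A
refinement of the same kind was observed in \cite{EB}. Lahti \cite{L-new} has
shown that even \emph{lower} densities can be used, with a suitable threshold.
Our argument does not give that later result, since it provides no information
on the scales between $r_{k+1}$ and $r_k$.
\end{remark}

\end{document}
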